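\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title[First-Order Asymptotics in the Hypersonic Similarity]
{First-Order Asymptotics in the Hypersonic Similarity for Two-Dimensional Steady Potential Flows with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypersonic similarity, asymptotic expansion, large data, straight wedge, BV solutions, linearized shock conditions.}

\begin{abstract}
We identify the leading term of the error in the hypersonic similarity law for steady potential flow past a straight wedge. The data may have arbitrarily large total variation, and the limiting adiabatic exponent may be any $\gamma_0\in[1,3)$, under a no-vacuum condition if $\gamma_0>1$. We prove that the stream function and the velocity potential are differentiable at the origin with respect to $(\gamma-\gamma_0,\tau^2)$, where $\tau$ is the thickness of the wedge. The derivative is the unique $BV$ solution of the linearized small-disturbance equations. No assumption is made on the number or the arrangement of the shocks. This turns the convergence rate of Chen, Kuang, Xiang, and Zhang into an asymptotic expansion. We also show that the rate is attained by every nontrivial flow.
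\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

This paper determines the leading term of the error in the hypersonic similarity law for two-dimensional steady potential flow with large data. The law goes back to Tsien \cite{Tsien} and Van Dyke \cite{Dyke}. It predicts that flows at Mach number $M_\infty$ past slender bodies of thickness $\tau$ agree approximately, after scaling, if they share the parameter $a_\infty=\tau M_\infty$.

Fix $a_\infty>0$ and $b_0\in\R$. In the scaled variables of \cite{CKXZ}, the flow occupies $\Omega=\{x>0,\ y<b_0x\}$ and satisfies
\begin{equation}\label{full}
\begin{cases}
\partial_x\big(\rho(1+\tau^2u)\big)+\partial_y(\rho v)=0,\\
\partial_xv-\partial_yu=0,
\end{cases}
\qquad u+\tfrac12(v^2+\tau^2u^2)+h(\rho;\gamma)=0,
\end{equation}
with $1+\tau^2u>0$. The enthalpy $h$ and the sound speed $c$ are given by
\[
h(\rho;\gamma)=a_\infty^{-2}\int_0^{\ln\rho}e^{(\gamma-1)t}\,\dd t,\qquad c^2=a_\infty^{-2}\rho^{\gamma-1}.
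\]
The unknown is $U=(\rho,v)$, subject to
\begin{equation}\label{data}
U(0,y)=U_0(y)\quad\text{for }y<0,\qquad v=b_0(1+\tau^2u)\quad\text{on }y=b_0x.
\end{equation}

Fix $\gamma_0\in[1,3)$ and set
\[
\kappa=\tfrac12(\gamma_0-1),\qquad \mu=(\mu_1,\mu_2)=(\gamma-\gamma_0,\tau^2)\in[0,\infty)^2,\qquad|\mu|=\mu_1+\mu_2.
\]
For $\mu=0$, system \eqref{full} is the hypersonic small-disturbance system
\begin{equation}\label{limit}
\partial_xU+\partial_yF(U)=0,\qquad F(U)=\big(\rho v,\ \tfrac12v^2+h(\rho;\gamma_0)\big).
\end{equation}
By an \emph{entropy solution} we mean a weak solution that is a limit of the front-tracking approximations of \S3. We write $U^\mu$ for any such solution of \eqref{full}--\eqref{data}, and $U$ for the one with $\mu=0$, which is unique.

Kuang, Xiang, and Zhang \cite{KXZ1} justified the similarity law for large data and $\gamma$ near $1$, without a rate. The main theorem of Chen, Kuang, Xiang, and Zhang \cite{CKXZ} states that, for $\gamma_0=1$ and $U_0-(1,0)\in BV\cap L^1$,
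\begin{equation}\label{rate}
\|U^\mu(x)-U(x)\|_{L^1(-\infty,\,b_0x)}\le Cx|\mu|,
\end{equation}
and they give a weak shock for which this order is attained. Estimate \eqref{rate} leaves open whether $(U^\mu-U)/|\mu|$ has a limit, that is, whether the small-disturbance theory has a well-defined next term. We show that it does.

We assume throughout that
\begin{equation}\label{A1}
U_0\in BV((-\infty,0)),\qquad\inf\rho_0>0,\qquad U_0(-\infty)=(1,0).
\end{equation}
Nothing more is needed if $\gamma_0=1$. If $\gamma_0>1$, we exclude vacuum by requiring, with $c_0=\rho_0^{\kappa}/a_\infty$,
\begin{equation}\label{A2}
\inf_{y_1\le y_2<0}\Big(v_0(y_1)-v_0(y_2)+\frac{c_0(y_1)+c_0(y_2)}{\kappa}\Big)>0,\quad
\inf_{y<0}\Big(v_0-b_0+\frac{c_0}{\kappa}\Big)>0.
\end{equation}

Since the shocks move with $\mu$, the next term is a measure. We describe it through the stream function and the potential $\Phi^\mu=(\psi^\mu,\phi^\mu)$, defined by
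\[
\partial_y\Phi^\mu=\big(\rho^\mu(1+\tau^2u^\mu),\,v^\mu\big),\qquad\partial_x\Phi^\mu=(-\rho^\mu v^\mu,\,u^\mu),\qquad\Phi^\mu(0,0)=0.
\]
Let $\Phi=\Phi^0$, let $J$ be the jump set of $U$, and let $[\,\cdot\,]$ denote a jump. Along $U$, with $u=-\frac12v^2-h$ and $\gamma=\gamma_0$, put
\[
A=\begin{pmatrix}v&\rho\\ c^2/\rho&v\end{pmatrix},\qquad g_\mu=(\mu_2\rho u,\,0),\qquad f_\mu=\big(0,\ \mu_1\partial_\gamma h+\tfrac12\mu_2u^2\big).
\]
The linearized problem for $D=(\dot\psi,\dot\phi)$ is
\begin{align}
&\partial_xD+A\,\partial_yD=Ag_\mu-f_\mu\ \text{ off }J,\qquad [D]\text{ is parallel to }[U]\ \text{ on }J,\label{lin}\\
&\dot\psi=0\ \text{ on }y=b_0x,\qquad D(0,y)=\int_0^yg_\mu(U_0)\,\dd y'.\label{linbc}
\end{align}
For a \emph{solution} we require that $x\mapsto D(x,\cdot+b_0x)$ be locally Lipschitz into $L^1_{\rm loc}$ and locally bounded in $BV_{\rm loc}$, up to the wall. The equation holds between measures, and the jump and boundary conditions hold almost everywhere with respect to length. The initial value must be attained in the $BV$ norm on bounded intervals. Formally, if $[D]=-\xi[U]$, then $\xi$ is the first-order displacement of the shock.

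\begin{theorem}[Main Theorem]\label{thm1}
Let $1\le\gamma_0<3$. Assume \eqref{A1}, and also \eqref{A2} if $\gamma_0>1$.
\begin{enumerate}
\item[(i)] For small $|\mu|$, problem \eqref{full}--\eqref{data} has a global entropy solution, and \eqref{rate} holds with $C$ independent of $\mu$ and $x$.
\item[(ii)] Problem \eqref{lin}--\eqref{linbc} has exactly one solution $D_\mu$. It is linear in $\mu$.
\item[(iii)] For every $X>0$ and $1\le p<\infty$,
\begin{equation}\label{expansion}
\sup_{0\le x\le X}\big\|(\Phi^\mu-\Phi-D_\mu)(x)\big\|_{L^p(b_0x-X,\,b_0x)}=o(|\mu|)\qquad\text{as }\mu\to0.
\end{equation}
Moreover, with $\dot U_\mu=\partial_yD_\mu-g_\mu$, for every $x>0$,
\[
|\mu|^{-1}\big(U^\mu-U-\dot U_\mu\big)(x)\rightharpoonup0\qquad\text{as Radon measures on }(-\infty,b_0x).
\]
\end{enumerate}
\end{theorem}

For a fixed gas, $\gamma=\gamma_0$, the expansion reads $\Phi^\mu=\Phi+\tau^2D_{(0,1)}+o(\tau^2)$. Our second result says that the first-order error never vanishes identically.

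\begin{theorem}\label{thm2}
Under the same assumptions, suppose that $U_0\not\equiv(1,0)$ or $b_0\ne0$. Then, for every $X>0$,
\[
\liminf_{\mu\to0}\frac1{|\mu|}\int_0^X\|U^\mu(x)-U(x)\|_{L^1(-\infty,\,b_0x)}\,\dd x>0.
\]
\end{theorem}

The main contribution is parts (ii) and (iii) of Theorem \ref{thm1}. We do not obtain a rate for the remainder in \eqref{expansion}, and we do not treat curved wedges.

The difficulty is that $U$ may have a dense set of shocks, with interactions of any multiplicity. We use a one-sided estimate of Oleinik type, which holds because colliding shocks of \eqref{limit} produce only shocks when $\gamma_0<3$. It forces nearby solutions to stay close to the two traces of $U$ at each shock, which allows us to pass to the limit in the difference quotients. It also yields an energy inequality for \eqref{lin} across shocks of any strength. The estimate degenerates at $x=0$, where we use the Lipschitz semigroup instead.

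In \cite{CKXZ}, the semigroup for $\gamma_0=1$ is taken from Colombo and Risebro \cite{CR}. We need it for all $\gamma_0\in[1,3)$ and data of any size, so we construct it here. The approximate Riemann solver and the method of shifting fronts are those of Bressan and Colombo \cite{BC}. Large $BV$ solutions of \eqref{limit} for $1<\gamma_0<3$ go back to DiPerna \cite{DiPerna}. The passage from a semigroup to a rate follows \cite{BiC,CKXZ}, and the use of one-sided bounds to prove uniqueness is due to Oleinik \cite{Oleinik}.

For small data, the optimal rate is also known for Lipschitz wedges \cite{KXZ2} and for the full Euler equations \cite{CKXZ2}. Linearized problems of the type \eqref{lin} appear in \cite{GR}. Differentiability has been studied for convex scalar laws \cite{BJ}, for piecewise regular solutions of systems \cite{BU,BM}, and, in the sense of shifts of the initial data, for systems with small variation \cite{Bianchini}.

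The paper is organized as follows. In \S2 we study the wave curves and the interactions of fronts. In \S3 we construct the solutions and the semigroup. In \S4 we prove the one-sided estimate and analyze the linearized problem. Theorems \ref{thm1} and \ref{thm2} are proved in \S5 and \S6.

\section{Riemann Solvers for Systems \eqref{full} and \eqref{limit}}

In \S\S2--5 we replace $y$ by $y-b_0x$. In \eqref{limit} we also replace $v$ by $v-b_0$, which leaves that system unchanged. We call $x$ time, and ``left'' means smaller $y$. States range over a compact subset of $\{\rho>0\}$, specified in \S3.1, and $|\mu|$ is small accordingly. The positive constants $C$ and $c_*$ are independent of $\mu$ and of the discretization parameter $\ve$.

\subsection{Wave curves}
Let $q=(1-2\tau^2h)^{1/2}$ be the flow speed. The scaled flow angle relative to the wall and the scaled Prandtl--Meyer function are
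\[
\vartheta=\frac{\arcsin(\tau v/q)-\arctan(\tau b_0)}{\tau},\qquad r=\int_1^\rho\frac{c\sqrt{q^2-\tau^2c^2}}{\rho\,q^2}\,\dd\rho,
\]
with $v$ as in \eqref{full}. They are smooth in $\mu$, and reduce at $\mu=0$ to $v-b_0$ and $\int_1^\rho(c/\rho)\,\dd\rho$. The wall condition is $\vartheta=0$. The Riemann invariants are $z=\vartheta-r$ and $w=\vartheta+r$; see \cite{CF}.

The \emph{strength} of a wave is $\sigma=[\vartheta]$, right value minus left value. The \emph{downstream} side is the right for a $1$-wave and the left for a $2$-wave. At a shock, the subscripts $+$ and $-$ refer to the downstream and upstream sides, so that $\rho_+>\rho_-$. The shock polar gives $\sigma=-d(r_-,r_+)$, where the symmetric function $d\ge0$ is defined by
\begin{equation}\label{polar}
\frac1{\tau^2}\sin^2\frac{\tau d}2=\frac{[h][\rho q]}{(\rho_-+\rho_+)(q_-+q_+)q_-q_+};
\qquad d^2=\frac{2[h][\rho]}{\rho_-+\rho_+}\ \text{ if }\tau=0.
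\end{equation}
Set $\beta=|[r]|-d$ for a shock, and $\beta=0$ for a rarefaction ($\sigma>0$). Then
\begin{equation}\label{jumps}
([z],[w])=(2\sigma-\beta,\ \beta)\ \text{ for $1$-waves},\qquad([z],[w])=(\beta,\ 2\sigma-\beta)\ \text{ for $2$-waves}.
\end{equation}
By \eqref{polar}, $d/|[r]|$ is smooth, symmetric, and equal to $1$ on the diagonal. Hence $\beta=|[r]|^3B(r_-,r_+,\mu)$ with $B$ smooth. We write $\partial_\pm=\partial/\partial r_\pm$.

\begin{lemma}\label{curves}
Let $\mu=0$.
\begin{enumerate}
\item[(i)] The function $d$ is a metric, and the triangle inequality is strict for three distinct points. Moreover, $B>0$ and $-1\le\partial_-d<0<\partial_+d\le1$. The quantity $(\partial_-+\partial_+)\beta$ vanishes if $\gamma_0=1$ and is comparable to $-\beta$ if $\gamma_0>1$.
\item[(ii)] For a shock of speed $s$, let $\alpha=\rho_+/\rho_-$ and $M_\pm=|v_\pm-s|/c_\pm$. Then
\begin{equation}\label{mach}
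\alpha M_+^2\le1,\qquad M_-^2\ge1+\ln\alpha,\qquad\partial_+d=\frac{1+\alpha M_+^2}{(\alpha+1)M_+}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
With $\ell=\frac12\ln\alpha$, formula \eqref{polar} gives $d=|[r]|k(\ell)$, where
\[
k(\ell)^2=\frac{\kappa\tanh\ell}{\tanh\kappa\ell},\qquad(\ln k^2)'=\frac2{\sinh2\ell}-\frac{2\kappa}{\sinh2\kappa\ell}\le-c_*\ell.
\]
Here we used $\kappa<1$; for $\kappa=0$ the formulas are understood as limits. Thus $d/|[r]|$ strictly decreases when the interval $[r_-,r_+]$ is enlarged, while $d$ strictly increases by \eqref{polar}. Together with $(\partial_-+\partial_+)\ell=\frac12(c_+^{-1}-c_-^{-1})$, this proves (i).

The Rankine--Hugoniot conditions read $v_--s=\alpha(v_+-s)$ and $(\alpha^2-1)(v_+-s)^2=2(h_+-h_-)$. Since $c_-^2\ln\alpha\le h_+-h_-\le c_+^2\ln\alpha$,
\[
M_+^2\le\frac{2\ln\alpha}{\alpha^2-1}\le\frac1\alpha,\qquad M_-^2\ge\frac{2\alpha^2\ln\alpha}{\alpha^2-1}\ge1+\ln\alpha.
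\]
The last formula in \eqref{mach} follows by differentiating \eqref{polar}.
\end{proof}

By continuity, $\beta\ge0$ also for small $|\mu|$.

\subsection{The approximate Riemann solver}
Let $\ve>0$ be small and $\delta=\sqrt\ve$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Following \cite{BC}, we replace $\beta$ and $d$ by
\[
\beta_\ve=\chi(|[r]|/\delta)\,\beta,\qquad d_\ve=|[r]|-\beta_\ve.
\]
The functions $\beta_\ve$ are bounded in $C^3$ and converge to $\beta$ in $C^2$. A wave is \emph{weak} if $|\sigma|\le\delta$; then $\beta_\ve=0$.

Put $\varphi(r_0,r)=r-r_0$ for $r\le r_0$, and $\varphi(r_0,r)=d_\ve(r_0,r)$ otherwise. The middle state of the Riemann problem $(U_L,U_R)$ is uniquely determined by
\begin{equation}\label{riemann}
\varphi(r_L,r)+\varphi(r_R,r)=\vartheta_L-\vartheta_R.
\end{equation}
By \eqref{jumps}, all intermediate states satisfy
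\begin{equation}\label{region}
w\ge w_L,\qquad z\le z_R.
\end{equation}
There is no rarefaction exactly when $[\vartheta]+d_\ve(r_L,r_R)\le0$. For $\mu=0$, the proof of Lemma \ref{curves} shows that $d_\ve$ satisfies the triangle inequality. In that case, therefore, \emph{shocks produce only shocks}.

We cut each rarefaction at the points where its own invariant ($z$ for the first family, $w$ for the second) belongs to $\ve\mathbb Z$. The pieces and the shocks are called \emph{fronts}. The speed $s$ of a $1$-front from $U_L$ to $U_R$ is defined by
\begin{equation}\label{speed}
\sigma s=\frac12\int_{z_L}^{z_R}\lambda_1(\hat z,w_L)\,\dd z+\chi\Big(\frac{|[r]|}\delta\Big)\Big(\sigma s_{\rm RH}-\frac12\int_{z_L}^{z_R}\lambda_1(z,w_L)\,\dd z\Big).
\end{equation}
Here $\lambda_1$ is the characteristic speed, $\hat z$ is the midpoint of the grid cell containing $z$, and $s_{\rm RH}$ is the speed of the exact shock with the same $U_L$ and $[r]$. The last term vanishes for weak fronts. As a function of $(\sigma,U_L)$, it is $O(|\sigma|^3)$ and bounded in $C^3$. The speeds of $2$-fronts are defined symmetrically. All speeds are within $C\ve$ of the exact ones. We denote the resulting sequence of fronts by $\mathcal F(U_L,U_R)$ and call it a \emph{fan}.

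Two adjacent fronts \emph{approach} if they are a $2$-front followed by a $1$-front, or if they belong to one family and at least one is a shock. An \emph{interaction} replaces them by the fan of their outer states. Let $\sigma',s'$ refer to the left front and $\sigma'',s''$ to the right one, and put $\sigma^-=\max\{-\sigma,0\}$. By \eqref{mach}, in the two cases respectively,
\begin{equation}\label{gap}
s'-s''\ge c_*,\qquad s'-s''\ge c_*\big((\sigma')^-+(\sigma'')^-\big)-C\ve.
\end{equation}
We call the first case a \emph{crossing}. In an interaction, the sum of the signed strengths of the first family changes by some number $e$, and that of the second family by $-e$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] Fronts leaving one point with nondecreasing speeds form the same function as the fan of their outer states.
\item[(ii)] In every interaction, $|e|\le C|\sigma'\sigma''|(|\sigma'|+|\sigma''|)$. A crossing preserves the signs of both strengths.
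\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{gap}, the $1$-fronts come first, and a shock that is not weak is alone in its family. Consecutive weak fronts of one family solve a scalar law with convex polygonal flux. If their speeds are nondecreasing, they form its Riemann solution. Now use the uniqueness in \eqref{riemann}.

(ii) The function $e(\sigma',\sigma'')$ is bounded in $C^3$, and vanishes on the axes and near the origin. This gives the estimate. In a crossing, an outgoing wave cannot vanish unless the corresponding incoming one does, because the wave curves of the two families are monotone in opposite senses. By continuity, the signs are preserved.
\end{proof}

The next lemma describes how a displacement of one front is passed on.

\begin{lemma}\label{transfer}
Let $\mu=0$, and let a front $(\sigma,s)$ collide with a front $(\bar\sigma,\bar s)$. Let $\Theta$ be the sum of
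\[
\frac{|\sigma_{\rm out}(s_{\rm out}-\bar s)|}{|\sigma(s-\bar s)|}
\]
over the outgoing fronts of the family of $\sigma$, and $\Theta'$ the sum over the other family. Then $\Theta\le1+C|\bar\sigma|$ and $\Theta'\le C|\bar\sigma|$. If the two fronts belong to one family, then in addition:
\begin{enumerate}
\item[(i)] $\Theta=1$ and $\Theta'=0$ if all incoming and outgoing waves are weak;
\item[(ii)] $\Theta'\le1-c_*$ if $\bar\sigma$ is a shock, $\sigma$ lies on its downstream side, and $|\sigma|\le\eta_0$, where $\eta_0>0$ is small and independent of $\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a crossing, the speed of each front changes by at most $C$ times the strength of the other. Indeed, if the other is weak before and after, the interval of integration in \eqref{speed} does not change. If not, its strength is at least $c_*\delta\gg\ve$, and we compare with the exact speeds. The bounds then follow from \eqref{gap} and Lemma \ref{basic}(ii).

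Now let the fronts belong to one family. The first integral in \eqref{speed} is additive, which gives (i). In general, the endpoints and the frozen invariant in this integral are perturbed only by the cubic quantities $\beta_\ve$, and the last term of \eqref{speed} is cubic. So the outgoing front of the same family satisfies
\[
|\sigma_{\rm out}s_{\rm out}-\sigma s-\bar\sigma\bar s|+|\sigma_{\rm out}-\sigma-\bar\sigma|\le C|\sigma\bar\sigma|(|\sigma|+|\bar\sigma|).
\]
Unless all waves are weak, \eqref{gap} gives $|s-\bar s|\ge c_*(|\sigma|+|\bar\sigma|)$. The bounds on $\Theta$ and $\Theta'$ follow.

In (ii), the bound $\Theta'\le C|\bar\sigma|$ lets us assume $|\bar\sigma|\ge c_*$. Linearizing \eqref{riemann} and using \eqref{mach}, we find that, as $\sigma,\ve\to0$,
\[
\Theta'\to\frac{1-\partial_+d}{1+\partial_+d}\cdot\frac{1+M_+}{1-M_+}=\frac{\alpha M_+-1}{\alpha M_++1}<1,
\]
uniformly on the compact set of states.
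\end{proof}

\section{Existence for Problem \eqref{full}--\eqref{data} and Well-Posedness of System \eqref{limit} with Large Data}

We work on the whole line and remove the wall by reflection, with $r$ even and $\vartheta$ odd.

\subsection{Wave-front tracking scheme}
If $\gamma_0>1$, define the \emph{margin} of a function $(\vartheta,r)$ as
\[
\inf_{y_1\le y_2}\big(w(y_1)-z(y_2)\big)+\frac2{\kappa a_\infty}.
\]
If $\gamma_0=1$, set it equal to $+\infty$. Let $\B_R$ be the convex set of functions $(\vartheta,r)$ on $\R$ with $|\vartheta|+|r|\le R$, $T.V.\,\vartheta+T.V.\,r\le R$, and margin at least $1/R$. By \eqref{A1}--\eqref{A2}, the reflected data belong to one $\B_R$ for all small $|\mu|$. By \eqref{region}, replacing consecutive fronts by their fan does not decrease the margin.

A \emph{word} is a finite sequence of adjacent fronts. For a word, let
\[
V=\sum|\sigma_j|,\qquad P=\sum_{\rm shocks}\beta_\ve\exp(K_0r_+),\qquad Q=\sum|\sigma_i\sigma_j|,\qquad G=V-\eta_1P+\eta_2Q.
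\]
The sum $Q$ runs over the pairs, adjacent or not, that are of the approaching type.

Fix $R$. We consider words with left state bounded by $2R$, margin greater than $1/(2R)$, and $V\le15R$. For $\mu=0$, the formula for $k$ gives $|[r]|\le C(d+d^2)$ for all shocks. Hence, for small $|\mu|$, the states of these words and of their fans lie in a fixed compact subset of $\{\rho>0\}$. This is the set used in \S2. We take $\eta_1,\eta_2$ so small that $V/2\le G\le2V$, and call such a word \emph{admissible} if $G<7R$.

In an interaction, let $\mathfrak c=\min\{|\sigma'|,|\sigma''|\}$ if a shock meets a rarefaction of its own family, and $\mathfrak c=0$ otherwise. Put $I=|\sigma'\sigma''|+\mathfrak c$.

\begin{lemma}\label{glimm}
There are $K_0\ge0$ and $\eta_1,\eta_2>0$ such that, for small $\ve$ and $|\mu|$, interactions preserve admissibility and satisfy $\Delta G\le-c_*I$.
\end{lemma}

\begin{proof}
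1. First use the exact wave curves with $\mu=0$. We claim that, for small $\eta_1$, we have $\Delta V\le0$ and
\begin{equation}\label{VP}
\Delta V-\eta_1\Delta P\le-c_*(|e|+\mathfrak c).
\end{equation}
By \eqref{jumps}, $2e=\Delta\beta_1-\Delta\beta_2$, where $\beta_i$ is the sum of $\beta$ over the $i$-waves involved. If $\gamma_0=1$, take $K_0=0$. Then $\beta$ depends only on $\sigma$, and crossings change neither the strengths nor $P$. The same holds for the crossing of two rarefactions, for every $\gamma_0$. Up to symmetry, four cases remain.

(a) \emph{Two shocks $\sigma_1,\sigma_2$ cross, and $\gamma_0>1$.} Then $\Delta V=0$. The ratio of the new to the old $\sigma_1$ is positive and equals $1+O(|\sigma_2|)$, so $|\Delta\ln\beta_1|\le C|\sigma_2|$. The value $r_+$ of the $1$-shock increases by at least $c_*|\sigma_2|$. The same holds with the indices exchanged. For large $K_0$, therefore, $\Delta P\ge c_*(\beta_1|\sigma_2|+\beta_2|\sigma_1|)\ge c_*|e|$.

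(b) \emph{A $1$-shock crosses a $2$-rarefaction $\sigma_2$, and $\gamma_0>1$.} The jump of $z$ across the shock is unchanged, and $r_-$ decreases by $\sigma_2$. At fixed $[z]$,
\[
\frac{\dd\beta}{\dd r_-}=\frac{2(\partial_-+\partial_+)\beta}{2-\partial_+\beta},
\]
which is comparable to $-\beta$. So $2e=\Delta\beta_1$ is comparable to $\beta_1\sigma_2$. Hence $\Delta V=-2e$ and $|\Delta P|\le Ce$.

(c) \emph{Two $1$-shocks merge.} Both outgoing waves are shocks, so $\Delta V=0$ and $e>0$. The new middle state is denser than all three old states. Thus $\Delta P\ge c_*\Delta\beta_1\ge c_*e$.

(d) \emph{A $1$-shock meets a $1$-rarefaction.} Here $\Delta V\le2|e|-2\mathfrak c$ and $|\Delta P|\le C|\sigma'\sigma''|\le C\mathfrak c$. If the shock is smaller than a fixed constant, then $|e|\le\mathfrak c/2$. Otherwise $\mathfrak c\le\ve$ is the strength of the rarefaction. Linearizing \eqref{riemann} shows that $|e|/\mathfrak c$ is within $C\ve$ of
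\[
\frac{1-\partial_+d}{1+\partial_+d}\qquad\text{or}\qquad\frac{1+\partial_-d}{1+\partial_+d},
\]
according to the side on which the rarefaction lies. So $|e|\le(1-c_*)\mathfrak c$. This proves \eqref{VP}.

2. We have $\Delta Q\le-|\sigma'\sigma''|+C|e|$. Thus \eqref{VP} gives the assertion for the exact curves once $\eta_2$ is small.

The quantities $e$ and $\Delta P$ are $C^2$ functions of $(\sigma',\sigma'')$ that vanish on the axes. Since the wave curves converge in $C^2$ as $(\ve,\mu)\to0$, these quantities differ from their values in Step 1 by $o(1)|\sigma'\sigma''|$. So does $\Delta V$, which is a Lipschitz function of $e$. The term $-\eta_2|\sigma'\sigma''|$ absorbs these errors. Finally, $V<14R$ before the interaction, so $V\le15R$ after it.
\end{proof}

A \emph{configuration} is an admissible word together with a starting time and weakly ordered positions of its fronts. It evolves as follows. The fronts move with their speeds. Whenever two adjacent fronts coincide and the left one is faster, they interact, one pair at a time.

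A \emph{diverging pair} is a $1$-shock and a $2$-shock somewhere to its right, both with $|\sigma|>\delta/2$. A configuration is \emph{separated} if the two shocks of each diverging pair have different positions.

\begin{lemma}\label{finite}
There is $G_0=G_0(\ve)>0$ with the following properties.
\begin{enumerate}
\item[(i)] Suppose that all diverging pairs are initially at distance at least $\ell>0$. Then the number of interactions that occur within time $X$, and before $G$ has dropped by $G_0$, is bounded in terms of $\ve$, $\ell$, $X$, and the word.
\item[(ii)] In a subword without diverging pairs, every sequence of interactions with total drop less than $G_0$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the initial shocks with $|\sigma|>\delta/2$ and their continuations. In an interaction, $\sigma_{\rm out}^2$ differs by at most $C|\sigma'\sigma''|$ from the square of the largest incoming strength of its family, taken as zero if there is none. Choose $G_0\ll\delta^2$. By Lemma \ref{glimm}, marked shocks keep $|\sigma|>\delta/4$, unmarked fronts stay weak, and two marked shocks never interact.

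Interactions of unmarked fronts neither create nor split fronts. An unmarked front that meets a marked shock is replaced by boundedly many fronts. They lie downstream of the shock and belong to the family opposite to it. Hence a line of descendants passes monotonically through the marked shocks. It turns back only after traversing the strip between a marked $1$-shock on the left and a marked $2$-shock on the right.

In (ii) there is no such strip. In (i), mass enters the strip through both shocks, so $\int\rho\,\dd y$ over it grows at a rate at least $c_*-C(\ve+|\mu|)>0$. Thus its width stays above $c_*\ell$, and each traversal takes time at least $c_*\ell$.

In both cases, boundedly many fronts are ever created. Each interaction within one family removes a front, and two given fronts cross at most once.
\end{proof}

\begin{lemma}\label{reduce}
Consider a subword of an admissible word, with outer states $U_L,U_R$. Let $U_M$ be the middle state of $\mathcal F(U_L,U_R)$. Up to subdivision of rarefactions, finitely many interactions turn the subword into $\mathcal F(U_L,U_*)$ followed by $\mathcal F(U_*,U_R)$, with $U_*$ as close to $U_M$ as we wish. In particular, replacing the subword by its fan does not increase $G$.
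\end{lemma}

\begin{proof}
Let $0<\eta<G_0$. Perform interactions in the subword until $G$ is within $\eta$ of its infimum over all words that can be reached in this way.

Next perform crossings until the $1$-fronts precede the $2$-fronts. This takes finitely many steps, since shocks are never split and a rarefaction is split only when it crosses a shock. Let $U_*$ be the state between the two groups.

By Lemma \ref{finite}(ii), interactions within each group terminate. A subword with no approaching neighbors is a fan, up to subdivision. The $2$-wave of the first fan and the $1$-wave of the second have strength at most $\sum|e|\le C\eta$. So $|U_*-U_M|\le C\eta$. The last assertion follows because $G$ is continuous in the strengths and unaffected by subdivision.
\end{proof}

Starting from a configuration, replace each group of coincident fronts by its fan. After a short time, the configuration is separated. Evolve it until $G$ has dropped by $G_0$, and repeat. There are finitely many repetitions, so we obtain a global approximate solution with finitely many fronts on bounded time intervals. It is uniformly bounded in $BV$ and uniformly Lipschitz in $x$ with respect to the $L^1$ distance.

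For $\mu=0$, Lemma \ref{basic}(i) shows that this solution is continued at every time by the fans of its jumps. It therefore depends only on the initial function $\bar U$, and we denote it by $S^\ve_x\bar U$. Every evolution with finitely many interactions represents it.

For problem \eqref{full}--\eqref{data} we use reflected data, the speeds \eqref{speed} on $y<0$, and their mirror images on $y>0$. A reflection at the wall is then the crossing of a front with its image. The boundary condition holds exactly, and each front satisfies the Rankine--Hugoniot conditions up to $C\ve|\sigma|$. By Helly's theorem, a subsequence converges as $\ve\to0$ to a global weak solution $U^\mu$, with bounds independent of $\mu$.

\subsection{The semigroup for system \eqref{limit}}
Let $\mu=0$. An \emph{affine family} consists of configurations with a fixed word, whose starting time and positions are affine in $\theta\in[0,1]$. The $j$-th front then lies on a line $y=s_jx+\xi_j\theta+{\rm const}$. Define
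\[
\|\xi\|=\sum_j|\sigma_j\xi_j|\exp\big(-K_1\sigma_j^-+K_2T_j+K_3G\big).
\]
Here $T_j$ is the sum of $|\sigma|$ over the $2$-fronts to the left and the $1$-fronts to the right of the $j$-th front. When two fronts collide, an outgoing front of speed $s$ has
\begin{equation}\label{shift}
\xi=\frac{(s-s'')\xi'+(s'-s)\xi''}{s'-s''}.
\end{equation}

\begin{lemma}\label{weights}
There are $K_1,K_2,K_3$, independent of small $\ve$, such that collisions do not increase $\|\xi\|$.
\end{lemma}

\begin{proof}
For a front not involved, $\Delta T_j\le CI$, so its weight decreases if $K_3\gg K_2$. By the linearity of \eqref{shift}, we may assume that only one incoming front $\sigma$ is shifted. Let $\bar\sigma$ be the other one. We must show that the ratio $\Xi$ of the outgoing to the incoming part of $\|\xi\|$ is at most $1$.

Let $T_0$ be the contribution to $T$ of the fronts not involved. Outgoing fronts have $T=T_0$, except for the pieces of a split rarefaction, which have $T\le T_0+C\ve$.

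1. Suppose that $\bar\sigma$ is a shock of the same family, $\sigma$ is downstream of it, and $|\sigma|\le\eta_0$. The outgoing front of this family has $\sigma_{\rm out}^-\ge\sigma^-+|\bar\sigma|-CI$, and the reflected wave has strength at most $CI$. By Lemmas \ref{transfer} and \ref{glimm},
\[
\Xi\le e^{(CK_1+CK_2-c_*K_3)I}\Big((1+C|\bar\sigma|)e^{-K_1|\bar\sigma|}+e^{K_1\eta_0}\min\{C|\bar\sigma|,1-c_*\}\Big).
\]
Choose $K_1$ such that $(1+Ct)e^{-K_1t}\le\max\{1-2Ct,\,c_*/2\}$ for $t\ge0$. Then decrease $\eta_0$ until $e^{K_1\eta_0}\le2$ and $e^{K_1\eta_0}(1-c_*)\le1-c_*/2$. The bracket is then at most $1$.

2. Suppose that the fronts cross, or that $\sigma$ is the upstream one of two fronts of one family. Then $\sigma$ has $T=T_0+|\bar\sigma|$. Its continuation is split only if $|\bar\sigma|\ge c_*\delta\gg\ve$. Hence
\[
\Xi\le(1+C|\bar\sigma|)e^{(CK_1-K_2/2)|\bar\sigma|}+C|\bar\sigma|\,e^{CK_1+CK_2\ve-K_2|\bar\sigma|}\le1
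\]
if $K_2$ is large and $\ve$ is small.

3. In the remaining cases, $\sigma$ is the downstream one of two fronts of one family, and either $|\sigma|>\eta_0$ or $\bar\sigma$ is a rarefaction. If all waves are weak, then $\Theta=1$, $\Theta'=0$, and $\sigma^-$ decreases by at most $\mathfrak c$. Otherwise $|\bar\sigma|\le I/\eta_0$. In both situations $\Xi\le e^{(C'-c_*K_3)I}$, where $C'$ depends on $K_1,K_2,\eta_0$. We choose $K_3$ last.
\end{proof}

\begin{lemma}\label{path}
For every affine family and every $X$ not earlier than its starting times, the approximate solutions satisfy $\|U^{\theta=1}(X)-U^{\theta=0}(X)\|_{L^1}\le C\|\xi\|$, with $C$ independent of $\ve$ and $X$.
\end{lemma}

\begin{proof}
Choose $C$ such that the estimate holds when all starting times equal $X$. This is possible because the weights are bounded below. The estimate is vacuous for words with $G<0$. Assume it for $G<\bar G$. We prove it, with the same $C$, for $G<\bar G+G_0$.

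1. Suppose that all members of the family are separated. Evolve each of them until time $X$, or until $G$ has dropped by $G_0$. By Lemma \ref{finite}(i), finitely many sequences of interactions occur. A given sequence is realized on a closed interval of $\theta$, since the ordering of the times and positions is expressed by affine inequalities.

On this interval we arrive at an affine family whose $\|\xi\|$ is no larger, by Lemma \ref{weights}. Either it starts at time $X$ or it has $G<\bar G$, so the estimate applies to it. The intervals cover $[0,1]$, and we add the estimates along a partition.

2. In general, move the $j$-th front by $j\eta$, with $\eta>0$. This gives a separated family with the same $\|\xi\|$. It remains to show that, at $\theta=0$ and $\theta=1$, the solution at time $X$ changes by $O(\eta)$. The constant here may depend on $\ve$ and on the word.

As long as the words are admissible with $G<\bar G+G_0$, each of the following operations changes that solution by $O(\eta)$:
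\begin{enumerate}
\item[(a)] moving fronts by $O(\eta)$ along a separated affine family, by Step 1;
\item[(b)] changing the word without changing the function;
\item[(c)] evolving for a time $O(\eta)$ and resetting the starting time.
\end{enumerate}
Any interaction of two fronts at distance $O(\eta)$ can be carried out by (a), (b), and (c), and leaves the fronts at distinct positions.

Apply Lemma \ref{reduce} to each group of originally coincident fronts, with $|U_*-U_M|$ small but independent of $\eta$. Neither of the two resulting fans contains a diverging pair, so we can collapse them to two points $y_1<y_2$. Replace the first by $\mathcal F(U_L,U_M)$ followed by $\mathcal F(U_M,U_*)$, and slide the latter fan to $y_2$. If $|U_*-U_M|$ is small enough, this family is separated and the strict bounds on $G$ and on the margin persist.

The function now takes the values $U_L,U_M,U_R$. By (b) and (a), we pass to the fan $\mathcal F(U_L,U_R)$ as it stands after time $\eta$. By (c), this is equivalent to the original jump. Now let $\eta\to0$.
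\end{proof}

We use the following error formula \cite[Theorem 2.9]{Bressan}. If $S$ is a semigroup with Lipschitz constant $L$ and $W$ is a Lipschitz curve in its domain, then
\begin{equation}\label{error}
\|W(x)-S_{x-x_0}W(x_0)\|_{L^1}\le L\int_{x_0}^x\liminf_{t\to0+}\frac{\|W(x'+t)-S_tW(x')\|_{L^1}}t\,\dd x'.
\end{equation}
Under \eqref{lip} below, the same proof gives this formula on the cross-sections of a trapezoid of determinacy.

\begin{proposition}\label{semigroup}
The maps $S^\ve_x$ converge to a semigroup $S_x$ of weak solutions of \eqref{limit}, which extends to $\bigcup_R\B_R$. It gives the Lax solution of Riemann problems, and commutes with translations, Galilean transformations, and the reflection. For each $R$ there are $R',L,\hat\lambda$ such that $S_x\B_R\subset\B_{R'}$ and
\begin{equation}\label{lip}
\|S_x\bar U-S_x\bar W\|_{L^1(y_1+\hat\lambda x,\,y_2-\hat\lambda x)}\le L\|\bar U-\bar W\|_{L^1(y_1,y_2)}\qquad\text{for }\bar U,\bar W\in\B_R.
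\end{equation}
Identify $U^\mu$ with the extension of $(\rho^\mu,v^\mu-b_0)$ whose first component is even and whose second is odd. Then $U^\mu(x)$ stays in a fixed set $\B_R$, and
\begin{equation}\label{consistency}
\|U^\mu(x)-S_{x-x'}U^\mu(x')\|_{L^1(\R)}\le C|\mu|(x-x')\qquad\text{for }0\le x'\le x.
\end{equation}
\end{proposition}

\begin{proof}
Let $\bar U,\bar W\in\B_R$ be piecewise constant. Divide the segment between them, in the variables $(\vartheta,r)$, into short steps $\bar U_k$. Consider the function equal to $\bar U_{k+1}$ on $(y_1,\theta)$ and to $\bar U_k$ elsewhere. The fan of a jump has $V\le|[\vartheta]|+|[r]|$, so the fans of this function form an admissible word. As $\theta$ runs from $y_1$ to $y_2$, we obtain finitely many affine families, in each of which one fan moves. Lemma \ref{path}, finite propagation speed, and summation over $k$ give \eqref{lip} for $S^\ve$.

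Suppose that a jump differs by $O(\eta|\sigma|)$ from a single wave of strength $\sigma$, and that its speed is within $O(\eta)$ of all the speeds of that wave. Comparison with the Riemann solution shows that it contributes $O(\eta|\sigma|)$ to the integrand in \eqref{error}. We apply this to $S^\ve$ and a trajectory of $S^{\ve'}$, with $\eta=\ve+\ve'$. It follows that $S^\ve_x\bar U$ converges. The limit extends to $\B_R$ by \eqref{lip} and density in $L^1_{\rm loc}$. The same comparison, applied to transformed approximate solutions, gives the symmetries.

Finally, apply \eqref{error} to $S$ and the approximations of $U^\mu$, with $\eta=\ve+|\mu|$. The additional jump at the wall has size $O(|\mu|)$. Letting $\ve\to0$ gives \eqref{consistency}.
\end{proof}

From now on we use only the equations for $U^\mu$, its uniform bounds, and \eqref{consistency}. For $\gamma_0=1$, the last paragraph applies equally to the front-tracking solutions of \cite{CKXZ}, so our theorems cover them as well.

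\section{The Linearized Problem}

In this section $U(x)=S_x\bar U$ with $\bar U\in\B_R$.

\subsection{A one-sided estimate}

\begin{proposition}\label{oleinik}
There is $C=C(R)$ such that, for $x>0$ and $y_1<y_2$,
\begin{equation}\label{one}
v(x,y_2)-v(x,y_1)+d\big(r(x,y_1),r(x,y_2)\big)\le\frac Cx\,(y_2-y_1).
\end{equation}
\end{proposition}

\begin{proof}
1. Let $\rho\ge\rho_*$ on $\B_{R'}$, and put $K=4/\rho_*$. Let $m$ be the mass coordinate, $\dd m=\rho\,\dd y$, and set
\[
\zeta=1/\rho,\qquad\Lambda=(y+Km)/x.
\]
Say that a function has property $(O_x)$ if $[v-\Lambda]+d\le0$ between any two points. This property implies \eqref{one} and is preserved by $L^1_{\rm loc}$ limits. By the triangle inequality, it can be checked locally.

Mollified data lie in $\B_R$ and satisfy $(O_{x_0})$ for all small $x_0$. We may start them at time $x_0$, let $x_0\to0$, and then remove the mollification. So it suffices to prove the following: if $U(x_0)$ satisfies $(O_{x_0})$, then $U(x)$ satisfies $(O_x)$ for $x_0\le x\le(1+c_*)x_0$.

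We work on an interval of length $\eta x_0$ and its trapezoid of determinacy, placing the origins of $y$ and $m$ in the interval. Here $\eta$ is small, $c_*\ll\eta$, and both depend only on $R$. We shall approximate $U$ by uniform expansions separated by shocks.

2. Sample $(\zeta,v-\Lambda)(x_0)$ on a fine grid in $m$ and extend it by constants. For small $\ve$, all jumps of the resulting function $(\hat\zeta,\hat v)$ satisfy $[\hat v]+d_\ve\le0$. Let $x_j=x_0+j\ve$. On $[x_j,x_{j+1}]$, evolve $(\hat\zeta,\hat v)$ by $S^\ve$, and express it in its own mass coordinate, measured from a particle path on the far left. It contains only shocks, and neither $\max\hat\zeta$ nor $T.V.\,\hat v$ increases.

Define functions $\tilde\zeta,\tilde v,\tilde y$ of $(x,m)$ by
\begin{equation}\label{saw}
K+\tilde\zeta=\frac x{x_j}(K+\hat\zeta),\qquad x\tilde v=x_j\hat v+\tilde y+Km,\qquad\partial_m\tilde y=\tilde\zeta,
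\end{equation}
with $\partial_x\tilde y=\tilde v$ at $m=0$ and $\tilde y(x_0,0)=0$. At $x_{j+1}$, restart from $(\tilde\zeta,\,x_j\hat v/x_{j+1})$. If $c_*\le1/5$, then $\tilde\zeta\le2/\rho_*$ throughout.

We check that the restarted jumps again produce only shocks. By \eqref{polar},
\[
d^2=\frac2{a_\infty^2}\,\frac{\zeta_--\zeta_+}{\zeta_-+\zeta_+}\int_{\zeta_+}^{\zeta_-}\zeta^{-\gamma_0}\,\dd\zeta.
\]
Under the flow $x\,\dd\zeta/\dd x=K+\zeta$, the logarithms of the second fraction and of the integral both have derivative at most $-K/\max\zeta\le-2$ with respect to $\ln x$. Hence $\dd\ln d/\dd\ln x\le-2$. Passing from $d$ to $d_\ve$ changes this derivative by $O(\ve)$. So $xd_\ve$ decreases, and all jumps satisfy $[\tilde v]+d_\ve\le0$.

Let $\tilde U(x,y)$ be the function defined by \eqref{saw} and $y=\tilde y$. Since $d\le d_\ve$, it satisfies $(O_x)$.

3. Restrict $\tilde U$ to the chosen mass interval and extend it by constants. The increasing variation of $\tilde v$ is at most $C\eta$, and the density is at least $\rho_*/2$. For small $\eta$, therefore, $\tilde U(x)$ stays in a fixed set $\B_{R''}$.

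The measure
\[
\partial_m(\partial_x\tilde y-\tilde v)=\frac x{x_j}\,\partial_x\hat\zeta-\frac{x_j}x\,\partial_m\hat v
\]
has mass $O(\ve)$, by the approximate Rankine--Hugoniot conditions. The constants may now depend on $x_0$. Thus $\partial_x\tilde y-\tilde v=O(\ve)$. Each jump of $\tilde U$ is consequently an exact shock up to $O(\ve|\sigma|)$, with speed error $O(\ve)$.

Between the jumps, the density is constant in $y$ and the velocity is affine. At fixed $m$, we have there
\[
\partial_x\tilde\zeta=\partial_m\tilde v,\qquad\partial_x\tilde v=(\partial_x\tilde y-\tilde v)/x=O(\ve).
\]
Such data are locally invariant under a translation combined with a Galilean transformation. By Proposition \ref{semigroup}, their evolution under $S$ keeps constant density and affine velocity. It is therefore the classical solution, for which $\partial_x\zeta=\partial_mv$ and $\partial_xv=0$ at fixed $m$. Near a jump, \eqref{lip} shows that $S_t\tilde U(x)$ differs from the Riemann solution by $O(t^2)$ in $L^1$.

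The integrand in \eqref{error} is thus $O(\ve)$. Let $\ve\to0$ and then refine the initial grid. Then $\tilde U\to U$ on the trapezoid, and $(O_x)$ follows.
\end{proof}

\subsection{Uniqueness away from the initial line}
We recall the standard structure of $BV$ functions \cite[\S\S3.7--3.11]{AFP}. Up to a set of length zero, $J$ is covered by countably many Lipschitz graphs $y=\Gamma(x)$, along which the Rankine--Hugoniot conditions hold. For almost every $x$, the jumps of $U(x,\cdot)$ are the points of $J$ on that line, with the same traces. The diffuse parts of derivatives obey the usual chain rule.

By \eqref{one}, these jumps are admissible shocks, and
\begin{equation}\label{diffuse}
\partial_yv+|\partial_yr|\le C/x\qquad\text{as measures off }J.
\end{equation}
In the next two lemmas, solutions of \eqref{lin} are taken on $[x_0,\infty)\times\R$, with the regularity stated in \S1.

\begin{lemma}\label{energy}
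Let $x_0>0$, and let $D$ solve \eqref{lin} with $f=g=0$. If $D(x_0)=0$ on an interval, then $D=0$ on its trapezoid of determinacy.
\end{lemma}

\begin{proof}
Put $Y=\dot\psi/\rho$ and $Z=\dot\phi/c$, and define
\[
E=\tfrac12(Y^2+Z^2),\qquad H=vE+cYZ.
\]
We show that $\partial_xE+\partial_yH\le CE/x$. Since $|H|\le(|v|+c)E$, Gronwall's inequality then gives the result.

By the chain rule, \eqref{limit}, and \eqref{lin}, the diffuse part of $\partial_xE+\partial_yH$ is
\[
\Big(\frac32Y^2+\frac{\gamma_0}2Z^2\Big)\partial_yv-YZ\,\partial_yr\le E\,(\partial_yv+|\partial_yr|)+(Y^2+\kappa Z^2)\,\partial_yv.
\]
By \eqref{diffuse}, this is at most $CE/x$.

On a jump of $D$ outside $J$, with speed $s$, we have $(A-s)[D]=0$. The matrix ${\rm diag}(\rho^{-2},c^{-2})(A-s)$ is symmetric, and its quadratic form is $2(H-sE)$. So $[H-sE]=0$.

On $J$, by symmetry, it suffices to consider a $1$-shock. On either side,
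\[
\mathcal Q:=H-sE=\frac c2\big(M(Y^2+Z^2)+2YZ\big).
\]
Let $\omega=v_--s=c_-M_-=\alpha c_+M_+>0$. The jump condition in \eqref{lin} says that $\Pi=\dot\phi-\dot\psi\,[v]/[\rho]$ has the same value on both sides:
\[
\Pi=c_-\big(\alpha^{-1}M_-Y_-+Z_-\big)=c_+\big(\alpha M_+Y_++Z_+\big).
\]
Expanding, we obtain
\begin{align*}
\Pi^2-2\omega\mathcal Q_+&=c_+^2\Big(\alpha(\alpha-1)M_+^2Y_+^2+(1-\alpha M_+^2)Z_+^2\Big),\\
2\omega\mathcal Q_--\Pi^2&=c_-^2\Big((1-\alpha^{-2})M_-^2Y_-^2+2(1-\alpha^{-1})M_-Y_-Z_-+(M_-^2-1)Z_-^2\Big).
\end{align*}
The first expression is nonnegative by \eqref{mach}. So is the second, because $M_-^2-1\ge\ln\alpha\ge\frac{\alpha-1}{\alpha+1}$. Hence $\mathcal Q_+\le\mathcal Q_-$.
\end{proof}

\subsection{Limits of difference quotients}
Let $\partial_y\Phi=U$ and $\partial_x\Phi=-F(U)$.

\begin{lemma}\label{quotients}
Let $x_0\ge0$ and $a_n\to0+$. For $x\ge x_0$, let $U^n(x)$ lie in a fixed set $\B_R$ and satisfy
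\begin{gather*}
\|U^n(x_0)-U(x_0)\|_{L^1}\le Ca_n,\\
\|U^n(x)-S_tU^n(x-t)\|_{L^1}\le Ca_nt\qquad(0<t\le x-x_0).
\end{gather*}
Suppose that there are Lipschitz functions $\Phi^n$ with
\[
\partial_y\Phi^n=U^n+a_ng^n,\qquad\partial_x\Phi^n=-F(U^n)-a_nf^n,
\]
where $g^n,f^n$ are uniformly bounded and converge to $g,f$ in $L^1_{\rm loc}(\R)$ for each $x$. Let $D^n=(\Phi^n-\Phi)/a_n$, and suppose that $D^n(x_0)$ converges in $L^1_{\rm loc}$.

Then the $D^n$ are locally uniformly bounded. A subsequence converges in $C([x_0,X];L^1_{\rm loc})$, for every $X$, to a solution $D$ of \eqref{lin} with the sources $f,g$.
\end{lemma}

\begin{proof}
Put $\dot U^n=(U^n-U)/a_n$ and $\dot F^n=(F(U^n)-F(U))/a_n$. By \eqref{lip}, they are bounded in $L^1(\R)$ for $x\le X$. Since
\[
\partial_yD^n=\dot U^n+g^n,\qquad\partial_xD^n=-\dot F^n-f^n,
\]
Helly's theorem gives the bounds and the convergence. For every $x$, we have $\dot U^n(x)\rightharpoonup\dot U(x):=\partial_yD(x)-g$. Also $\dot F^n\rightharpoonup\dot F:=-\partial_xD-f$ against bounded test functions of bounded support that are measurable in $x$ and continuous in $y$.

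1. \emph{Local values.} Fix $x>x_0$ such that all jumps of $U(x)$ are admissible shocks. For small $t>0$, let $W^n=S_tU^n(x-t)$. Replacing $U^n(x)$ by $W^n$ changes $\dot U^n(x)$ and $\dot F^n(x)$ by at most $Ct$ in $L^1$. Moreover, $W^n$ satisfies \eqref{one} with constant $C/t$. In Steps 2 and 3 we make this replacement at each fixed $x$, and let $t\to0$ after the other limits.

Let $y_n\to\bar y$, and let $U_L,U_R$ be the traces of $U(x)$ at $\bar y$. We claim that every limit point $U_*$ of $W^n(y_n)$ equals $U_L$ or $U_R$. Apply \eqref{one} between $y_n$ and points on either side of $\bar y$ at which a subsequence of $W^n$ converges to $U(x)$. This gives
\[
v_*-v_L+d(r_L,r_*)\le0,\qquad v_R-v_*+d(r_*,r_R)\le0.
\]
But $v_L-v_R=d(r_L,r_R)$. By the strict triangle inequality, $r_*\in\{r_L,r_R\}$ and both relations are equalities. This proves the claim.

If $U_L\ne U_R$, then $v_R<v_L$. So \eqref{one} also shows that the limit $U_R$ cannot occur to the left of the limit $U_L$.

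2. \emph{The equation off $J$.} Let $\eta>0$. Let $\varphi(y)$ be continuous, with $|\varphi|\le1$ and with compact support avoiding the finitely many jumps of $U(x)$ of size at least $\eta$. By Step 1, $|W^n-U(x)|\le2\eta$ on this support for large $n$. There $A(U(x))$ is within $C\eta$ of a continuous function. Taylor's formula gives
\[
\limsup_{n\to\infty}\Big|\int\varphi\,\dot F^n(x)\,\dd y-\int\varphi\,A\,\dd\dot U(x)\Big|\le C\eta.
\]
Now take for $\varphi$ a continuous function of $(x,y)$, multiplied by a cutoff in the distance from $y$ to these jumps. Integrate in $x$ by Fatou's lemma, and remove the cutoff. We find that $\dot F-A\dot U$ has mass at most $C\eta$ on bounded sets outside $\{|[U]|\ge\eta\}$. As $\eta\to0$, we obtain $\dot F=A\dot U$ off $J$. This is the equation in \eqref{lin}.

3. \emph{The condition on $J$.} Fix a Lipschitz curve $\Gamma$ and $\eta>0$. Let $\mathcal E$ be the set of times $x\le X$ as in Step 1 at which $U$ has a shock at $\Gamma(x)$, of speed $\Gamma'(x)$ and size at least $\eta$.

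We have $\|W^n-U(x)\|_{L^1}\le Ca_n$ with $C$ independent of $t$. Choose $N>2C/\eta$. By the ordering in Step 1, for $x\in\mathcal E$, the function $W^n$ tends uniformly to $U_R$ on
\[
\mathcal I=(\Gamma(x)+Na_n,\ \Gamma(x)+\theta)
\]
as first $n\to\infty$ and then $\theta\to0$. Otherwise a subsequence would tend to $U_L$ on all of $(\Gamma,\Gamma+Na_n)$, contradicting the $L^1$ bound. In the same iterated limit, therefore,
\begin{equation}\label{side}
\int_{\mathcal I}\big(\dot F^n-A(U_R)\dot U^n\big)\,\dd y\to0\qquad\text{pointwise and boundedly on }\mathcal E.
\end{equation}

On the other hand, for almost every $x\in(x_0,X)$,
\[
\int_{\mathcal I}\big(\dot F^n-\Gamma'\dot U^n\big)\,\dd y=-\frac{\dd}{\dd x}\int_{\mathcal I}D^n\,\dd y+O(\theta).
\]
The left side is bounded, and $\int_{\mathcal I}D^n\,\dd y=O(\theta)$. So the left side tends to zero weakly-$*$ in $L^\infty(x_0,X)$. By \eqref{mach}, the matrix $A(U_R)-\Gamma'$ has a bounded inverse on $\mathcal E$. With \eqref{side}, this shows that $\int_{\mathcal I}\dot U^n\,\dd y\to0$ weakly-$*$ in $L^\infty(\mathcal E)$. The same holds to the left of the shock.

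In the remaining layer $|y-\Gamma|\le Na_n$, the values of $W^n-U(x)$ approach the set $\{0,\pm[U]\}$. Hence the component of $\int\dot U^n\,\dd y$ orthogonal to $[U]$, taken over this layer, tends to zero pointwise and boundedly on $\mathcal E$.

The three integrals add up to $D^n(x,\Gamma+\theta)-D^n(x,\Gamma-\theta)+O(\theta)$. Along a subsequence, we can let $n\to\infty$ for almost every $\theta$, and then let $\theta\to0$. We conclude that $[D]$ is parallel to $[U]$ almost everywhere on $\mathcal E$. Countably many such sets cover $J$ up to a set of length zero.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Existence was shown in \S3.1, and \eqref{rate} is \eqref{consistency} with $x'=0$. This proves (i). We prove (ii) and (iii) in four steps.

\smallskip
1. \emph{Reflection.} In the coordinates of \S2, subtract $b_0y+\frac12b_0^2x$ from $\phi^\mu$ and $\phi$. Then $A$ becomes $A-b_0$ and $f_\mu$ becomes $f_\mu-b_0g_\mu$, so \eqref{lin} keeps its form. Extend the stream functions as odd functions of $y$ and the potentials as even ones, and extend $f_\mu,g_\mu$ accordingly. The extension of $\Phi^\mu$ is Lipschitz, because $\psi^\mu=0$ on the wall.

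A solution of \eqref{lin}--\eqref{linbc} extends in this way without a jump, and so solves \eqref{lin} on the whole line. Conversely, let $D$ be a solution on the whole line with this symmetry. The even function $\rho$ has no jump at $y=0$. Hence, for almost every $x$, the solution $U$ is continuous there, $v=0$, and $A$ is invertible. The equation gives $A[D]=0$, so $\dot\psi=0$ on the wall.

\smallskip
2. \emph{Existence.} Let $\mu^n\to0$, $a_n=|\mu^n|$, and $\mu^n/a_n\to\nu$. By \eqref{full}, \eqref{rate}, and \eqref{consistency}, Lemma \ref{quotients} applies to $U^n=U^{\mu^n}$, with $x_0=0$, $g=g_\nu$, and $f=f_\nu$. So a subsequence of $(\Phi^{\mu^n}-\Phi)/a_n$ converges to a solution $D$ of \eqref{lin} with the initial value in \eqref{linbc}.

By \eqref{rate}, the measure $\partial_yD(x)-g_\nu(U(x))$ has mass at most $Cx$. Also $\|g_\nu(U(x))-g_\nu(U_0)\|_{L^1}\le Cx$. Hence the initial value is attained in the $BV$ norm on bounded intervals. Taking $\nu=(1,0)$ and $\nu=(0,1)$ and forming linear combinations, we obtain a solution for every $\mu$.

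\smallskip
3. \emph{Uniqueness.} Let $D$ be the difference of two solutions, extended as in Step 1. Fix $x_0>0$, $N>0$, and $a_n\to0+$. Multiply $D(x_0)$ by a smooth cutoff equal to $1$ on $(-N-1,N+1)$, and mollify at scale $\sqrt{a_n}$. Call the result $D^n_0$.

The function $a_n\partial_yD^n_0$ has $L^1$ norm $O(a_n)$. Its supremum and its total variation are $O(\sqrt{a_n})$. So Lemma \ref{quotients} applies, with $f=g=0$, to
\[
U^n(x)=S_{x-x_0}\big(U(x_0)+a_n\partial_yD^n_0\big),\qquad\Phi^n(x_0)=\Phi(x_0)+a_nD^n_0.
\]
The limit solves the homogeneous problem and equals $D(x_0)$ on $(-N,N)$ at time $x_0$. By Lemma \ref{energy}, it equals $D$ on the corresponding trapezoid. From \eqref{lip} and lower semicontinuity, we obtain for $x>x_0$
\[
T.V.\{D(x);(-N+\hat\lambda x,N-\hat\lambda x)\}\le L\;T.V.\{D(x_0);(-N-1,N+1)\},
\]
with $L$ and $\hat\lambda$ independent of $x_0$. The right side tends to zero as $x_0\to0$. Thus $\partial_yD=0$. The equation then gives $\partial_xD=0$, so $D=0$. This proves (ii).

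\smallskip
4. \emph{The expansion.} By Steps 2 and 3, every sequence $\mu^n\to0$ has a subsequence along which $\mu^n/|\mu^n|\to\nu$ and
\[
\frac{\Phi^{\mu^n}-\Phi}{|\mu^n|}\to D_\nu\qquad\text{in }C([0,X];L^1_{\rm loc}).
\]
By linearity, $D_{\mu^n}/|\mu^n|$ has the same limit. This proves \eqref{expansion} for $p=1$, and the local uniform bound extends it to all $p<\infty$. Differentiating in $y$ and using the mass bound \eqref{rate} gives the last assertion of (iii). \qed

\section{Proof of Theorem \ref{thm2}}

We return to the variables of \S1. Suppose that the lower limit is zero. By Theorem \ref{thm1}, there is $\nu\in[0,\infty)^2$ with $|\nu|=1$ such that $\partial_yD_\nu=g_\nu$ and $\partial_xD_\nu=-f_\nu$ for $0<x<X$. Comparing the mixed derivatives of the second component gives
\[
\partial_y\big(\nu_1\partial_\gamma h+\tfrac12\nu_2u^2\big)=0.
\]
By \eqref{A1} and \eqref{lip}, $U(x,-\infty)=(1,0)$. So the expression in parentheses vanishes. Both of its terms are nonnegative, since
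\[
\partial_\gamma h=a_\infty^{-2}\int_0^{\ln\rho}te^{(\gamma_0-1)t}\,\dd t>0\qquad\text{for }\rho\ne1.
\]

If $\nu_1>0$, then $\rho\equiv1$. If $\nu_2>0$, then $u\equiv0$, so $\partial_xv=\partial_yu=0$, and Bernoulli's law gives $\partial_x\rho=0$. In both cases $\partial_y(\rho v)=0$, so $v\equiv0$. In the second case, Bernoulli's law then gives $\rho\equiv1$ as well.

Thus $U\equiv(1,0)$ for $0<x<X$. By \eqref{data}, $U_0\equiv(1,0)$ and $b_0=0$, contrary to the assumption. \qed

\end{document}
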